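\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1:} }{\ \rule{0.5em}{0.5em}\medskip}
\renewcommand{\baselinestretch}{1.2}

\newcommand{\e}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}

\title{On Runs of Late Customers in a Scheduled Queue\\ with Pareto Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Customers with regularly spaced appointments reach a single server after iid perturbations, and each brings one unit of work. Suppose that the perturbations have finite mean and a Pareto-like right tail of index $\alpha>1$. Araman, Chen, Glynn and Xia proved that the critically loaded workload grows like $\alpha^{-1}\log t/\log\log t$, and that the steady-state workload obeys the same law in heavy traffic, with $1/(1-\rho)$ in place of $t$. We give one short and elementary proof of both theorems. The upper bound comes from a binomial moment, and the lower bound from the earliest run of late customers. The proof needs only logarithmic asymptotics for the right tail, and it allows $t$ and $\rho$ to vary together.
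\end{abstract}

\section{Introduction}

Many service systems, from clinics to airport runways, admit their customers by appointment. A simple model for such a system gives customer $j$ an appointment at time $j$ and lets her arrive at time $j+\xi_j$, where the \textit{perturbations} $\xi_j$ are independent and identically distributed (iid) random variables (rv's). When this ``scheduled traffic'' feeds one server with deterministic service times, the system is called an $S/D/1$ queue.

\citet{ACGX} determined the size of the $S/D/1$ workload when $\e\xi_0^-<\infty$ and $\Pro(\xi_0>x)\sim c\,x^{-\alpha}$ with $\alpha>1$. Their main results are a limit theorem under critical loading and a limit theorem in heavy traffic (Theorems~5 and~6 of that paper, restated in Corollary~\ref{cor:main} below). Their proof starts from the logarithmic tail of a Bernoulli sum, obtained through a change of measure and Riemann sum approximations for the tilted mean and variance. It continues with a truncated form of that result, a separate large deviations bound for early customers, and a subdivision of time whose mesh is tuned to balance the two. A further argument then handles heavy traffic.

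Later work has gone in other directions. \citet{AG25} show that, for finite-mean perturbations, the critically loaded queue is stable exactly when $\xi_0$ is bounded above; their argument gives no growth rate. \citet{IK26} obtain exact tail asymptotics for general Bernoulli sums, again by a change of measure. \citet{DM26} study large deviations for the superposition of many scheduled streams. We know of no other proof of the two limit theorems.

Our aim is to derive both theorems from first principles, by means of two observations. First, on the logarithmic scale, the event that $k$ customers are late at a given time is no more likely than the event that the $k$ most recently scheduled ones are. The probability of such a run is an explicit product, so neither a change of measure nor a truncation is needed. Second, the position of the \textit{earliest} run carries no information about the customers scheduled after it. The early customers can therefore be controlled by their mean alone.

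Several ingredients are borrowed. The decomposition into late and early customers, and the use of a union bound over time, come from \citet{ACGX}. The backward representation of the workload is due to \citet{Loynes}. The closest precedent for our second observation is in \citet{AG25}, who exploit the same independence at stopping times. They use the ergodic theorem to find times with few early customers and then wait for many late ones, whereas we select on the late customers. Searching disjoint blocks for a run is classical (see \citealp{ER70}), and the bound on symmetric functions in Section~\ref{sec:bern} is of a kind familiar from Fredholm theory (see \citealp{Gro55}). Everything that we use is proved below.

Section~\ref{sec:traffic} sets up the arrival process, and Section~\ref{sec:bern} treats Bernoulli sums. In Section~\ref{sec:bounds} we bound the workload from both sides, for all times and loads at once. Section~\ref{sec:limits} reads off the limit theorems, and Section~\ref{sec:remarks} comments on other perturbation laws.

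\section{Late and Early Customers in Scheduled Traffic}\label{sec:traffic}

Let $(\xi_j:j\in\mathbb{Z})$ be iid with $\e|\xi_0|<\infty$, and let $U$ be an independent uniform rv on $(0,1)$. Customer $j$ is scheduled for time $j+U$ and arrives at time $j+U+\xi_j$. Write $N(s,t]$ for the number of arrivals in $(s,t]$. The arrival process is stationary, since a shift of time replaces $U$ by another uniform rv and relabels the $\xi_j$'s by an integer that is independent of them.

For $n\in\mathbb{Z}$, the numbers of late and of early customers at time $n+U$ are
$$\cL_n=\sum_{i\geq0}I(\xi_{n-i}>i),\qquad \cE_n=\sum_{i\geq1}I(\xi_{n+i}\leq-i).$$
Their distributions do not depend on $n$, and
$$\mu\overset{\Delta}{=}\e\cL_0+\e\cE_0\leq \e|\xi_0|+1<\infty.$$
The following identity is Proposition~2 of \citet{ACGX}, taken at the appointment times.

\begin{prop}\label{prop:count}
Almost surely, for all integers $m\leq n$,
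\begin{equation}\label{eq:count}
N(m+U,n+U]=n-m+(\cL_m-\cE_m)-(\cL_n-\cE_n).
\end{equation}
\end{prop}

\begin{proof}
Put $D_j(n)=I(j\leq n)-I(j+\xi_j\leq n)$. Almost surely, only finitely many of the $D_j(n)$ are non-zero, and $\sum_jD_j(n)=\cL_n-\cE_n$. Now sum the identity
$$I(m<j+\xi_j\leq n)=I(m<j\leq n)+D_j(m)-D_j(n)$$
over $j$.
\end{proof}

\section{Tail Bounds for Sums of Bernoulli Random Variables}\label{sec:bern}

Let $Z=\sum_{j\geq0}I_j$, where the $I_j$'s are independent Bernoulli rv's with summable means $p_j$. For $k\geq1$, set
$$\ell_k=p_0\,p_1\cdots p_{k-1},\qquad u_k=\e\binom{Z}{k}=\sum_{|J|=k}\ \prod_{j\in J}p_j,$$
where $J$ ranges over the $k$-element subsets of $\{0,1,2,\dots\}$.

\begin{prop}\label{prop:bern}~
\begin{itemize}
\item[i.)] For all $k\geq1$ and $\beta\geq1$,
\begin{equation}\label{eq:chain}
\ell_k\ \leq\ \Pro(Z\geq k)\ \leq\ \sum_{i\geq0}\Pro(Z\geq k+i)\ \leq\ u_k\ \leq\ \bigg(\frac{1}{k!}\Big(\sum_{j\geq0}p_j^{1/\beta}\Big)^k\bigg)^{\beta}.
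\end{equation}
\item[ii.)] If the $p_j$'s are positive and $\log p_j\sim-\alpha\log j$ for some $\alpha>1$, then
$$\log\ell_k\sim\log u_k\sim-\alpha\,k\log k$$
as $k\rightarrow\infty$.
\end{itemize}
\end{prop}

\begin{proof}
The first two inequalities are clear. The sum in the middle equals $\e(Z-k+1)^+$, and $(Z-k+1)^+\leq\binom{Z}{k}$, which gives the third. For the fourth, we use $(\sum_J y_J)^{1/\beta}\leq\sum_J y_J^{1/\beta}$ for $y_J\geq 0$ to get
$$u_k^{1/\beta}\leq\sum_{|J|=k}\ \prod_{j\in J}p_j^{1/\beta}\leq\frac{1}{k!}\Big(\sum_{j\geq0}p_j^{1/\beta}\Big)^k.$$
The last step holds because each product appears $k!$ times when the power is expanded.

For ii.), we have $\log\ell_k=\sum_{j<k}\log p_j\sim-\alpha\log k!\sim-\alpha\,k\log k$. If $1\leq\beta<\alpha$, then $\sum_jp_j^{1/\beta}<\infty$, so (\ref{eq:chain}) gives
$$\log\ell_k\leq\log u_k\leq-\beta\,k\log k+O(k).$$
Divide by $k\log k$, let $k\rightarrow\infty$, and then let $\beta\nearrow\alpha$.
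\end{proof}

In particular, $\log\Pro(Z>z)\sim-\alpha\,z\log z$ as $z\rightarrow\infty$ whenever $p_j\sim c\,j^{-\alpha}$ with $c>0$ and $\alpha>1$. (Any $p_j$'s that vanish are finite in number and can be deleted.) This is Theorem~2 of \citet{ACGX}. Their exact asymptotics for this tail play no part in the queueing theorems, and we do not revisit them.

\section{Bounds on the $S/D/1$ Workload Process}\label{sec:bounds}

Suppose that each customer brings one unit of work, and that the server works at rate $1/\rho$, where $0<\rho\leq1$. If the system starts empty, its workload at time $t$ is
$$W_\rho(t)=\sup_{0\leq s\leq t}\Big[N(s,t]-\frac{t-s}{\rho}\Big].$$
By stationarity, $W_\rho(t)$ has the same distribution as
$$M_\rho(t)=\sup_{0\leq r\leq t}\Big[N(-r,0]-\frac{r}{\rho}\Big].$$
As $t\rightarrow\infty$, $M_\rho(t)$ increases to the supremum $M_\rho(\infty)$ over all $r\geq0$. Hence $W_\rho(t)\Rightarrow W_\rho(\infty)$, where $\Rightarrow$ denotes weak convergence and the steady-state workload $W_\rho(\infty)$ is distributed as $M_\rho(\infty)$.

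For $0<t\leq\infty$, define
$$\delta=\frac{1-\rho}{\rho},\qquad T=\min(t,1/\delta),$$
with $1/0=\infty$. We exclude the pair $(\rho,t)=(1,\infty)$, so that $T$ is finite. From now on $p_j=\Pro(\xi_0>j)$, so that each $\cL_n$ is distributed as the sum $Z$ of Section~\ref{sec:bern}.

\begin{prop}\label{prop:bounds}
For every integer $k\geq1$ and every $x>0$,
\begin{align}
\Pro\big(W_\rho(t)\geq k+2+x\big)&\leq (T+1)\,u_k+\mu/x,\label{eq:upper}\\
\Pro\big(W_\rho(t)\leq k-2-x\big)&\leq \exp\big(-\lfloor T/k\rfloor\,\ell_k\big)+\mu/x.\label{eq:lower}
\end{align}
\end{prop}

\begin{proof}
Let $0\leq r\leq t$ and $n=\lfloor r\rfloor$. Then $(-r,0]\subset(U-n-2,U]$ and $r/\rho\geq n+\lfloor\delta n\rfloor$, so (\ref{eq:count}) yields
$$M_\rho(t)\leq 2+\cE_0+\sup_{0\leq n\leq t}\big[\cL_{-n-2}-\lfloor\delta n\rfloor\big].$$
At most $T+1$ integers $n\in[0,t]$ share any given value of $\lfloor\delta n\rfloor$. By (\ref{eq:chain}), the probability that some term in the supremum is at least $k$ is therefore at most
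$$\sum_{0\leq n\leq t}\Pro\big(Z\geq k+\lfloor\delta n\rfloor\big)\leq(T+1)\sum_{i\geq0}\Pro(Z\geq k+i)\leq(T+1)\,u_k.$$
Since $\Pro(\cE_0\geq x)\leq\mu/x$, this proves (\ref{eq:upper}).

For the other bound, let $n$ be an integer in $[1,T]$. Then $(-n,0]\supset(U-n,U-1]$ and $n/\rho=n+\delta n\leq n+1$, so (\ref{eq:count}) yields
\begin{equation}\label{eq:path}
M_\rho(t)\geq\cL_{-n}-\cE_{-n}-\cL_{-1}-2.
\end{equation}
For each of the $\lfloor T/k\rfloor$ multiples $n$ of $k$ in $[1,T]$, consider the run
$$B_n=\{\xi_{-n-i}>i\ \text{ for } 0\leq i<k\},$$
on which $\cL_{-n}\geq k$. These events involve disjoint sets of customers, and each has probability $\ell_k$. Let $\nu$ be the largest such $n$ for which $B_n$ occurs, with $\nu=0$ if there is none. Then
$$\Pro(\nu=0)=(1-\ell_k)^{\lfloor T/k\rfloor}\leq\exp\big(-\lfloor T/k\rfloor\,\ell_k\big).$$
For $n>0$, the event $\{\nu=n\}$ is determined by $(\xi_j:j\leq-n)$, while $\cE_{-n}$ is determined by $(\xi_j:j>-n)$. They are thus independent, and
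$$\e\big[(\cE_{-\nu}+\cL_{-1})\,I(\nu>0)\big]\leq\sum_{n>0}\Pro(\nu=n)\,\e\cE_0+\e\cL_0\leq\mu.$$
On $\{\nu>0\}$, (\ref{eq:path}) gives $M_\rho(t)\geq k-2-(\cE_{-\nu}+\cL_{-1})$. Markov's inequality now proves (\ref{eq:lower}).
\end{proof}

Taking $\beta=1$ in (\ref{eq:chain}) shows that $u_k\rightarrow0$. So (\ref{eq:upper}) also confirms that $W_\rho(\infty)$ is finite a.s.\ when $\rho<1$.

\section{Behavior of the Workload under Critical Loading and in Heavy Traffic}\label{sec:limits}

The bounds of Proposition~\ref{prop:bounds} involve $t$ and $\rho$ only through $T$, so one limit theorem covers both regimes. Put $b(y)=\log y/\log\log y$.

\begin{theorem}\label{th:main}
Suppose that $\e\xi_0^-<\infty$ and that $\log\Pro(\xi_0>x)\sim-\alpha\log x$ as $x\rightarrow\infty$, for some $\alpha>1$. If $\rho\in(0,1]$ and $t\in(0,\infty]$ vary in any way such that $T\rightarrow\infty$, then
$$\frac{W_\rho(t)}{b(T)}\Rightarrow\frac{1}{\alpha}.$$
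\end{theorem}

\begin{proof}
Because $\alpha>1$, we have $\e|\xi_0|<\infty$, and Proposition~\ref{prop:bounds} applies. Fix $a>0$, and take $k=\lfloor a\,b(T)\rfloor$ and $x=\sqrt{b(T)}$. Then $\mu/x\rightarrow0$, and both $k+2+x$ and $k-2-x$ are asymptotic to $a\,b(T)$. Since $k\log k\sim a\log T$, Proposition~\ref{prop:bern} ii.) gives
$$(T+1)\,u_k=T^{1-a\alpha+o(1)},\qquad \lfloor T/k\rfloor\,\ell_k=T^{1-a\alpha+o(1)}.$$
Hence the right-hand side of (\ref{eq:upper}) tends to $0$ for every $a>1/\alpha$, and the right-hand side of (\ref{eq:lower}) tends to $0$ for every $a<1/\alpha$.
\end{proof}

The two theorems of \citet{ACGX} are special cases.

\begin{corollary}\label{cor:main}
Suppose that $\e\xi_0^-<\infty$ and that $\Pro(\xi_0>x)\sim c\,x^{-\alpha}$ as $x\rightarrow\infty$, where $c>0$ and $\alpha>1$.
\begin{itemize}
\item[i.)] (Critical loading.) As $t\rightarrow\infty$,
$$\frac{W_1(t)}{\log t/\log\log t}\Rightarrow\frac{1}{\alpha}.$$
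\item[ii.)] (Heavy traffic.) As $\rho\nearrow1$,
$$\frac{\log\log\big(\frac{1}{1-\rho}\big)}{\log\big(\frac{1}{1-\rho}\big)}\,W_\rho(\infty)\Rightarrow\frac{1}{\alpha}.$$
\end{itemize}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main}. In i.), $T=t$. In ii.), $T=\rho/(1-\rho)$, and $b(T)\sim b\big(1/(1-\rho)\big)$.
\end{proof}

Theorem~\ref{th:main} also describes the approach to equilibrium. If $t=(1-\rho)^{-\gamma}$ with $\gamma>0$, then $W_\rho(t)/b\big(1/(1-\rho)\big)\Rightarrow\min(\gamma,1)/\alpha$ as $\rho\nearrow1$. To first order, the workload follows the critically loaded queue until time $1/(1-\rho)$ and then stops growing.

\section{Remarks on Other Perturbations}\label{sec:remarks}

Proposition~\ref{prop:bounds} assumes only that $\e|\xi_0|<\infty$, and so it also contains the stability criterion of \citet{AG25}. If $\xi_0$ is bounded above, then $u_k=0$ for some $k$. In that case (\ref{eq:upper}) shows that $(W_1(t):t>0)$ is tight, so that its weak limit is finite. If $\xi_0$ is not bounded above, then $\ell_k>0$ for every $k$. Taking $x=k/2$ in (\ref{eq:lower}), and letting $t\rightarrow\infty$ and then $k\rightarrow\infty$, we find that $W_1(t)\Rightarrow\infty$.

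The same bounds give the growth rate for lighter tails. Suppose that $\e\xi_0^-<\infty$ and $\log\Pro(\xi_0>x)\sim-c\,x^{\gamma}$, where $c,\gamma>0$. Then $\log\ell_k\sim-c\,k^{\gamma+1}/(\gamma+1)$. Since the $p_j$'s are non-increasing, every product in $u_k$ is at most $\ell_k$. Thus, for each $\varepsilon\in(0,1)$,
$$\ell_k\leq u_k\leq\ell_k^{1-\varepsilon}\sum_{|J|=k}\ \prod_{j\in J}p_j^{\varepsilon}\leq\ell_k^{1-\varepsilon}\exp\Big(\sum_{j\geq0}p_j^\varepsilon\Big).$$
The last series converges, so $\log u_k\sim\log\ell_k$. The proof of Theorem~\ref{th:main}, with $(\log T)^{1/(\gamma+1)}$ in place of $b(T)$, then shows that
$$\frac{W_\rho(t)}{(\log T)^{1/(\gamma+1)}}\Rightarrow\Big(\frac{\gamma+1}{c}\Big)^{1/(\gamma+1)}$$
as $T\rightarrow\infty$. For these tails, as for Pareto tails, the workload is to first order the length of the longest run of late customers in a window of length $T$.

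\end{document}
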